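# Optimal Transmission of Polarization Qubits through Seawater at Every Distance

Claude

*Autonomous unpublished manuscript*

**Photonic polarization has been shown to survive 3.3 meters of seawater with process fidelity above 98%[1], and tests in water have since reached 55 meters[2]. In a much longer channel almost every arriving photon has been scattered, and it has not been determined how many of these photons remain usable. Here we answer this question within polarized radiative transfer, to all orders of scattering and without a small-angle approximation. We prove that the infidelity of a suitably time-gated receiver is at most a constant times the gate width, at every distance. We then determine the best transmission of any polarization link of length $L$ and infidelity $\varepsilon$. It is $\exp[-cL+\Theta(\varepsilon^{1-\gamma}L^{\gamma})]$, where $c$ is the beam attenuation coefficient and $\gamma\approx0.71$ for standard ocean particles. Fidelity of 98% and Bell violation therefore persist at all distances, with a key rate that exceeds the Beer–Lambert value by an unbounded factor. No receiver improves the order of this gain in the exponent.**

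Ji *et al.*[1] attributed their high fidelity to spatial filtering, which rejects photons depolarized by scattering. They estimated a range of 885 meters in the clearest water by inserting a 70 dB loss budget into the Beer–Lambert law $e^{-cL}$. Later experiments reported a process fidelity of 0.96 over 55 meters[2] and studied quantum key distribution over about 30 meters[3,4].

Theory has mainly treated individual links. Monte Carlo studies follow scattered photons at chosen distances[5,6]. Recent key-rate analyses use a Beer–Lambert law with a fitted correction, and either neglect the depolarization of the signal[7] or model it separately[8]. In classical optics, early-arriving light is known to stay polarized[9], and approximate solutions of the transfer equation distinguish geometric from dynamical depolarization[10]. We use both of these ideas. To our knowledge, earlier work gives neither a fidelity guarantee for scattered photons that is uniform in distance nor a matching limit for all receivers. In this letter we prove both.

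We describe the water by the usual transport model. A photon travels a length $\ell$ undisturbed with probability $e^{-c\ell}$. Scattering from direction $n$ to $n'$ acts on its polarization state by a completely positive map $\mathcal K_{n'n}$, per unit length and solid angle, with $\int\mathrm{tr}\,\mathcal K_{n'n}(\rho)\,dn'\le c$. Different paths add incoherently.

Let $\beta(n,n')$ be the maximum of $\mathrm{tr}\,\mathcal K_{n'n}(\rho)$ over states $\rho$, and let $s=|n-n'|$. Let $\mathcal U_{n'n}$ be parallel transport of the polarization along the great circle from $n$ to $n'$. We assume that, for some $0<\gamma<1$ and positive constants $B_\pm,\beta_1,\beta_2$,

$$B_-s^{-2\gamma}\le\beta\le B_+s^{-2\gamma},\tag{1}$$

$$\|\mathcal K_{n'n}-\beta\,\mathcal U_{n'n}\|_\diamond\le\beta_1,\tag{2}$$

$$\mathcal K_{n'n}(\rho)\ge\beta_2\,\mathbb 1\quad\text{for every state }\rho.\tag{3}$$

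Here $\|\cdot\|_\diamond$ is the diamond norm. In words, scattering has a power-law forward peak, the singular part of the peak preserves polarization, and a weak depolarizing background is present.

These conditions hold for the Fournier–Forand phase function[11] with a Rayleigh–Gans scattering matrix, added to molecular scattering [see Methods]. Particles with Junge size-distribution slope $\mu$ give $\gamma=(5-\mu)/2$. The standard fit $\mu\approx3.58$ to ocean measurements[12] gives $\gamma\approx0.71$.

By a *link* we mean the following. A source emits one photon, and only its polarization depends on the input qubit. A receiver at distance at least $L$ may record where, when and from which direction the photon arrives. Using this record, it may correct, filter or discard the photon. If $\mathcal E$ is the resulting qubit map and $\Phi=|\Phi^+\rangle\langle\Phi^+|$ is a Bell state, the transmission and process fidelity are

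$$\eta=\mathrm{tr}\,(\mathrm{id}\otimes\mathcal E)(\Phi),\qquad F=\eta^{-1}\langle\Phi^+|(\mathrm{id}\otimes\mathcal E)(\Phi)|\Phi^+\rangle .$$

Our first result concerns a simple *gated link*. A short collimated pulse is launched along the $z$ axis and collected on the plane $z=L$. The receiver keeps a photon if its path length is at most $L+\Delta$ and its arrival angle obeys $\cos\theta\ge L/(L+\Delta)$. No polarization correction is applied. For scale, the 3.5 ns coincidence window of ref. 1 corresponds to $\Delta\approx0.78$ m, and at 885 m the field of view would have a half-angle of 2.4°.

**Theorem 1.** *Under (1) and (2) there is a constant $C_0$, depending only on the water, such that for all $0<\Delta\le L$ the gated link satisfies*

$$F\ge1-C_0\Delta,\qquad \eta\ge(1-C_0\Delta)\exp\!\left[-c(L+\Delta)+\pi4^{-\gamma}B_-\Delta^{1-\gamma}L^{\gamma}\right].\tag{4}$$

The fidelity bound does not contain $L$, so one gate width secures 98% at all distances. The gate does not work by isolating unscattered light. By (4), the unscattered share $e^{-cL}/\eta$ of the accepted photons tends to zero.

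One might hope that a more elaborate receiver could use the remaining scattered light and so reduce the loss per meter. Our main result excludes this. Let $\eta^*(L,\varepsilon)$ be the supremum of $\eta$ over all links with $F\ge1-\varepsilon$.

**Theorem 2.** *Under (1)–(3) there are constants $C_1,C_2,C_3>0$, depending only on the water, such that for all $L\ge1/c$ and $0<\varepsilon\le1/8$,*

$$\tfrac34\,e^{-cL+C_1\varepsilon^{1-\gamma}L^\gamma}\le\eta^*(L,\varepsilon)\le2\,e^{-cL+C_2\varepsilon^{1-\gamma}L^\gamma}.\tag{5}$$

*The gated link attains the lower bound. Moreover, let $R(L)$ be the best rate of secret key, or of distilled Bell pairs, per emitted photon, over all links and with unlimited two-way classical communication. Then*

$$0.6\,e^{-cL+C_1(0.02)^{1-\gamma}L^\gamma}\le R(L)\le e^{-cL+C_3L^\gamma}.\tag{6}$$

Equation (5) fixes the powers of both distance and infidelity in the gain. At $\varepsilon=0.02$, the accepted entangled pairs have a Clauser–Horne–Shimony–Holt (CHSH) value above 2.71 at every distance.

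The rate (6) eventually exceeds any fixed multiple of $-\log_2(1-e^{-cL})$, the repeaterless capacity[13] per mode of a Beer–Lambert channel. For a loss budget $\eta\ge e^{-a}$ and fixed $\varepsilon$, the maximal range is

$$L_{\max}=a/c+\Theta(a^\gamma)\qquad(a\to\infty).\tag{7}$$

The range estimate of ref. 1 keeps only the first term. Equation (7) shows that this term can be exceeded without sacrificing fidelity, and gives the order of the largest possible excess.

Spatial filtering, although effective over a few meters, cannot replace the gate.

**Theorem 3.** *Under (1)–(3), send a collimated beam to an on-axis receiver that accepts every photon within a fixed aperture and a fixed field of view, with no time gate. However small the aperture and field of view are, and whatever trace-preserving correction is applied, $\limsup_{L\to\infty}F\le1/2$.*

Table 1 compares the receivers.

| Receiver | Fidelity at large $L$ | Gain $\ln(\eta e^{cL})$ |
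|---|---|---|
| Unscattered photons only | $1$ | $0$ |
| Fixed spatial filter, no gate | at most $1/2+o(1)$ | order $L$ |
| Gate of width proportional to $\varepsilon$ | at least $1-\varepsilon$ | order $\varepsilon^{1-\gamma}L^\gamma$ |
| Any receiver with $F\ge1-\varepsilon$ | at least $1-\varepsilon$ | at most order $\varepsilon^{1-\gamma}L^\gamma$ |

**Table 1. Proven fidelity and gain over the Beer–Lambert law.**

The gated photons land within a radius $r_0=\sqrt{\Delta(2L+\Delta)}$, which can be tens of meters. A suitably placed aperture of any fixed radius $r$ retains a fraction at least $r^2/[2(r_0+r)^2]$ of them, with the infidelity bound doubled [see Methods]. This cost can outweigh the gain at short range. It is only of order $1/L$, so the large-distance law is unchanged.

However, these are theorems about a transport model, and we claim no new experimental distance. Our constants are not optimized, so (7) is not a numerical range prediction for a particular sea. The model extends the forward power law to zero angle. It omits background light, detector noise, turbulence and Faraday rotation. The upper bounds do not cover other encodings or coherent wavefront shaping.

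In summary, we have found the optimal relation between distance, loss and fidelity for polarization qubits in seawater, up to constants in the gain exponent. A time gate attains it, whereas a fixed spatial filter eventually fails. Sharp constants and the inclusion of ambient light are natural next steps.

## Methods

**Scattering model.** Regard $\rho$ as a $3\times3$ matrix supported on $n^\perp$, and let $P'$ project onto $n'^\perp$. Rayleigh–Gans particles and weakly anisotropic molecules together give

$$\mathcal K_{n'n}(\rho)=f(\theta)\,P'\rho P'+g\,P'\big[(\mathrm{tr}\rho)\mathbb 1+\rho^{T}\big]P' .$$

The first term idealizes the nearly Rayleigh form of measured ocean Mueller matrices[14]. The constant $g>0$ comes from molecular anisotropy[15]. With the Fournier–Forand phase function, $f\ge0$ is bounded away from the forward direction and is asymptotic to a positive multiple of $s^{\mu-5}$ as $s\to0$.

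The trace is largest for polarization normal to the scattering plane, so $\beta=f+3g$. This gives (1). On $n^\perp$, the map $P'$ equals parallel transport composed with $\mathrm{diag}(\cos\theta,1)$. The left side of (2) is therefore at most $fs^2+6g$, which is bounded. Since $\rho^T\ge0$, condition (3) holds with $\beta_2=g$. Only (1)–(3) are used below.

**Sum over gated paths.** Let $e$ be the unit vector along $z$. A path with $N$ scatterings has directions $n_0=e,n_1,\dots,n_N$ and segment lengths $\ell_0,\dots,\ell_N>0$, with $\sum_j\ell_j\,n_j\cdot e=L$. Define

$$w_j=1-n_j\cdot e=\tfrac12|n_j-e|^2,\qquad d_j=\ell_jw_j,\qquad D=\sum_jd_j,$$

and put $T=L+\Delta$ and $\omega=\Delta/T$. The path has length $L+D$. It is accepted when $D\le\Delta$ and $w_N\le\omega$.

On accepted paths introduce the measure

$$dm=e^{-cD}\prod_{j=1}^N\beta(n_{j-1},n_j)\,dn_j\,d\ell_{j-1},\tag{8}$$

summed over $N$. The unscattered path has mass 1. The channel is $\mathcal E=e^{-cL}\int\Lambda\,dm$, where $\Lambda$ is the product of the trace-non-increasing maps $\mathcal K/\beta$ along the path. We set $\Lambda=0$ for paths that have already met the receiving plane earlier.

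Using $\ell_N$ in place of $\ell_0$ as an integration variable gives the Jacobian $1-w_N$. Hence

$$dm=e^{-cD}(1-w_N)\prod_{j=1}^N\beta(n_{j-1},n_j)\,dn_j\,d\ell_j,\qquad d\ell_j=\frac{d(d_j)}{w_j}.\tag{9}$$

Besides acceptance, the only constraint is $\ell_0=L+D-\sum_{j\ge1}d_j/w_j>0$.

Let $Z\ge1$ be the total mass, and let $\langle\cdot\rangle$ denote averages under $m/Z$. Below, $C$ denotes constants that depend only on $\gamma$ and $B_+/B_-$. Since $dn=dw\,d\varphi$, condition (1) and the Hardy–Littlewood rearrangement inequality give, for every $n$ and every non-increasing $h\ge0$,

$$\int\beta(n,n')\,h(w')\,dn'\le2\pi B_+\int_0^2w^{-\gamma}h(w)\,dw.\tag{10}$$

**Angular excursions inside the gate.** A gate does not forbid large deflections, because a very short segment in any direction costs little delay. The central estimate is that such excursions are rare.

*Lemma. Let $X=\sum_{j=1}^Nw_j^\gamma$. Then $\langle X\rangle\le CB_+\Delta$ for all $0<\Delta\le L$.*

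*Step 1: the number of scatterings.* Accepted paths satisfy $\sum_{j\ge1}\ell_j(1+w_j/\omega)\le2T$. This simplex has volume $(2T)^N/[N!\prod_j(1+w_j/\omega)]$. We integrate the directions in (9) from last to first, using (10). The mass of order $N$ is then at most $(2Tb)^N/N!$, where

$$b=2\pi B_+\int_0^\infty\frac{w^{-\gamma}\,dw}{1+w/\omega}=\frac{2\pi^2B_+}{\sin\pi\gamma}\,\omega^{1-\gamma}.$$

Thus $Z$ is finite. Since $Z\ge1$, Jensen's inequality gives $2^{\langle N\rangle}\le\langle2^N\rangle\le e^{4Tb}$. Therefore

$$\omega^\gamma\langle N\rangle\le CB_+\Delta.\tag{11}$$

In particular, $\langle X\rangle$ is finite.

*Step 2: the first segment.* Fix $N\ge1$, all directions and the ratios of $\ell_1,\dots,\ell_N$. Put $x=L^{-1}\sum_{j\ge1}\ell_j\,n_j\cdot e$, so that $\ell_0=L(1-x)$. The conditioning fixes the sign of $x$. If $x\le0$, then $\ell_0\ge L$.

Otherwise, by (9), the density of $x$ on $(0,1)$ is $x^{N-1}$ times a non-increasing function. So $x$ is stochastically smaller than a variable with density $Nx^{N-1}$, and that density is at most $N$. In both cases the conditional mean of $\ell_0^{-\gamma}$ is at most

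$$L^{-\gamma}\int_0^{1/N}Ny^{-\gamma}\,dy=\frac{(N/L)^\gamma}{1-\gamma}.$$

Concavity gives $\sum_jd_j^\gamma\le N^{1-\gamma}\Delta^\gamma$. Using $\Delta/L\le2\omega$ and (11), we obtain

$$\Big\langle\sum_j(d_j/\ell_0)^\gamma\Big\rangle\le CB_+\Delta.\tag{12}$$

*Step 3: classification.* For $1\le j\le N-1$ let $M_j=\max(w_{j-1},w_{j+1})$. Let $\delta\in(0,1)$ be a number chosen at the end. Call segment $j$ *low* if $w_j\le\delta M_j$, *middle* if $\delta M_j<w_j\le M_j$, and *high* if $w_j>M_j$. Split the sum accordingly:

$$X=X_{\rm low}+X_{\rm mid}+X_{\rm high}+w_N^\gamma .$$

Each segment has at most two neighbours, and $w_N^\gamma\le N\omega^\gamma$. Hence

$$X_{\rm low}\le2\delta^\gamma X,\qquad\langle w_N^\gamma\rangle\le CB_+\Delta.\tag{13}$$

*Step 4: middle segments.* Work in the variables $(n_j,d_j)$ of (9). Delete a middle segment $j$, and add its delay $d_j$ to that of the neighbour $k$ with $w_k=M_j$. The total delay and the final direction are unchanged. Since $w_k\ge w_j$, the length $\ell_0$ does not decrease. The new path is therefore accepted.

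To undo the deletion, one chooses a vertex of the new path, with adjacent directions $n_\pm$. One then chooses the deleted direction $n$ and a delay between 0 and the new value of $d_k$. The ratio of old to new densities is

$$\frac{\beta(n_-,n)\,\beta(n,n_+)}{w\,\beta(n_-,n_+)}\le\frac Cw\,\big[\beta(n_-,n)+\beta(n,n_+)\big].$$

The inequality follows from (1), because one of the distances $|n-n_\pm|$ is at least $|n_+-n_-|/2$. It is the "3G" inequality familiar from potential theory.

Multiply by $w^\gamma$ and integrate over $\delta M<w\le M$, where $M$ is the larger $w$ of $n_\pm$. By (10), the result is at most

$$C(\delta M)^{\gamma-1}B_+M^{1-\gamma}=CB_+\delta^{\gamma-1}.$$

The delay integral contributes at most $d_k$, and the sum of $d_k$ over vertices is at most $2D$. Thus

$$\langle X_{\rm mid}\rangle\le C\delta^{\gamma-1}B_+\Delta.\tag{14}$$

*Step 5: high segments.* Condition on $N$, all delays, all directions except $n_j$, and the event that $j$ is high. This fixes $\ell_0+\ell_j$. By (9), the density of $n_j$ is proportional to $\beta(n_{j-1},n)\beta(n,n_{j+1})/w$ on the set

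$$w>v:=\max\{M_j,\ d_j/(\ell_0+\ell_j)\}.$$

We claim that the conditional mean of $w_j^\gamma$ is at most $Cv^\gamma$. For $v\ge1/2$ this follows from $w_j\le2$. Suppose $v<1/2$.

For $w>v$, the triangle inequality gives $|n-n_{j\pm1}|^2\le8w$. The region $v<w<2v$ therefore has unnormalized mass at least $B_-^2v^{-2\gamma}/C$.

For $w>4v$, it gives $|n-n_{j\pm1}|^2\ge w/2$. The unnormalized integral of $w^\gamma$ over this region is at most $CB_+^2\int_{4v}^\infty w^{-\gamma-1}dw\le CB_+^2v^{-\gamma}$. Dividing by the mass gives $Cv^\gamma$. The region $w\le4v$ adds at most $(4v)^\gamma$, which proves the claim.

Now $v^\gamma\le M_j^\gamma+(d_j/\ell_0)^\gamma$, and a neighbour of a high segment is never high. Summing over $j$ and using (12),

$$\langle X_{\rm high}\rangle\le C\langle X_{\rm low}+X_{\rm mid}+w_N^\gamma\rangle+CB_+\Delta.\tag{15}$$

Together, (13)–(15) give $\langle X\rangle\le C\delta^\gamma\langle X\rangle+C\delta^{\gamma-1}B_+\Delta$, with $C\ge1$ independent of $\delta$. Choosing $C\delta^\gamma=1/2$ proves the lemma. ∎

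**Fidelity and transmission of the gated link.** Identify each plane $n^\perp$ with $e^\perp$ by the shortest rotation, as an ideal lens does. Put $u_j=\max(w_{j-1},w_j)$.

In these frames, parallel transport from $n_{j-1}$ to $n_j$ is a rotation by the area of the spherical triangle $(e,n_{j-1},n_j)$. For $u_j<1$, the triangle lies in a cap of area $2\pi u_j$, so $\|\mathcal U-\mathrm{id}\|_\diamond\le4\pi u_j$. For $u_j\ge1$ this bound is trivial. Also $|n_j-n_{j-1}|^2\le8u_j$ and $u_j\le2u_j^\gamma$. Conditions (1) and (2) then give

$$\|\mathcal K/\beta-\mathrm{id}\|_\diamond\le8(\pi+\beta_1/B_-)\,u_j^\gamma .$$

Each factor of $\Lambda$ has diamond norm at most 1, so telescoping yields

$$\|\Lambda-\mathrm{id}\|_\diamond\le16(\pi+\beta_1/B_-)\,X.$$

This also covers the paths for which we set $\Lambda=0$. They contain a backward segment, so $X\ge1$.

By the lemma, $\eta F\ge e^{-cL}Z(1-C_0\Delta)$, with $C_0=16C(\pi+\beta_1/B_-)B_+$. Since $\eta\le e^{-cL}Z$, the fidelity bound in (4) follows.

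To bound $Z$ from below, keep only paths with every $w_j\le\omega$. They satisfy $D\le\omega(L+D)$, which means $D\le\Delta$, so all are accepted. Each direction ranges over a solid angle $2\pi\omega$, on which $\beta\ge B_-(8\omega)^{-\gamma}$. Changing from lengths to scattering depths $0<z_1<\dots<z_N<L$ in (8) has Jacobian at least 1. Hence

$$Z\ge\exp\!\left[-c\Delta+2\pi8^{-\gamma}B_-L\,\omega^{1-\gamma}\right].$$

Using $\omega\ge\Delta/(2L)$ and $\eta\ge\eta F$ completes the proof of Theorem 1. ∎

Now take $\Delta=\varepsilon/(C_0+c)$, which is at most $L$. Since $(1-\varepsilon)e^{-\varepsilon}>3/4$ for $\varepsilon\le1/8$, we obtain the lower bound in (5), with $C_1=\pi4^{-\gamma}B_-(C_0+c)^{\gamma-1}$.

For the finite aperture, let $\eta_x$ and $F_x$ refer to the gated photons in a disc of radius $r$ centered at $x$. If $F\ge1-\varepsilon$, then

$$\int\eta_x\Big[1-\frac{1-F_x}{2\varepsilon}\Big]d^2x=\pi r^2\eta\Big[1-\frac{1-F}{2\varepsilon}\Big]\ge\frac{\pi r^2\eta}{2}.$$

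The integrand vanishes for $|x|>r_0+r$. Some $x$ therefore has both $F_x\ge1-2\varepsilon$ and $\eta_x\ge\eta r^2/[2(r_0+r)^2]$.

**Limit for arbitrary receivers.** We prove the upper bounds even for a receiver that is told the whole geometric path. For a positive map $\Lambda$, its projective diameter $\mathcal D(\Lambda)$ is the least $\mathcal D\in[0,\infty]$ such that

$$\mathrm{tr}[E\Lambda(\rho)]\;\mathrm{tr}[E'\Lambda(\rho')]\le e^{\mathcal D}\;\mathrm{tr}[E\Lambda(\rho')]\;\mathrm{tr}[E'\Lambda(\rho)]\tag{16}$$

for all positive operators $\rho,\rho',E,E'$. By the Birkhoff–Hopf theorem, $t(\Lambda)=\tanh[\mathcal D(\Lambda)/4]$ is submultiplicative under composition (ref. 16, Theorem 4).

For every state, $\beta_2\mathbb 1\le\mathcal K(\rho)\le\beta\mathbb 1$. Thus $\mathcal D(\mathcal K)\le2\ln(\beta/\beta_2)$, and

$$t(\mathcal K)\le\frac{\beta-\beta_2}{\beta+\beta_2}\le e^{-2\beta_2/\beta}.$$

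By (1), every path therefore obeys

$$t(\Lambda)\le e^{-Q},\qquad Q=\frac{2\beta_2}{B_+}\sum_j|n_j-n_{j-1}|^{2\gamma}.\tag{17}$$

Inequality (16) remains true after any operations of the sender and receiver. Let $p_{ij}$, with $i,j\in\{H,V\}$, be the diagonal entries of the normalized two-photon state for one path. Put $y=\sqrt{p_{HH}p_{VV}}$ and $\kappa=e^{-\mathcal D/2}$.

By (16), $p_{HV}+p_{VH}\ge2\kappa y$, so normalization gives $2y(1+\kappa)\le1$. The coherence between $HH$ and $VV$ has modulus at most $y$. Consequently

$$F_{\rm path}\le\tfrac12+(1-\kappa)y\le\tfrac12\big[1+t(\Lambda)\big]\le\tfrac12(1+e^{-Q}).\tag{18}$$

Next let $W(q)$ be the largest probability, over input states, of reception along a path with $Q\le q$. Such a photon must survive its first $L$ meters of travel while accumulating $Q\le q$. Bound this indicator by $e^{\lambda(q-Q)}$ and sum over the scatterings in those $L$ meters. Using $dn'=\pi\,d(s^2)$, we find for every $\lambda>0$

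$$W(q)\le\exp\Big[-cL+\lambda q+\pi B_+L\int_0^\infty x^{-\gamma}e^{-2\lambda\beta_2x^\gamma/B_+}dx\Big]=e^{-cL+\lambda q+AL\lambda^{-\nu}},$$

where

$$\nu=\frac{1-\gamma}{\gamma},\qquad A=\frac{\pi B_+}{\gamma}\,\Gamma(\nu)\Big(\frac{B_+}{2\beta_2}\Big)^{\nu}.$$

The choice $\lambda=(AL/q)^\gamma$ gives

$$W(q)\le\exp\!\left[-cL+2(AL)^\gamma q^{1-\gamma}\right].\tag{19}$$

Suppose $F\ge1-\varepsilon$ with $\varepsilon\le1/8$. By (18), paths with $Q>8\varepsilon$ have infidelity at least $(1-e^{-8\varepsilon})/2\ge2\varepsilon$. They can carry at most half of the accepted probability, so $\eta\le2W(8\varepsilon)$. This proves the upper bound in (5), with $C_2=2\cdot8^{1-\gamma}A^\gamma$.

**Key rate and Bell violation.** With the standard settings, the CHSH operator has eigenvalue $2\sqrt2$ on $|\Phi^+\rangle$ and is at least $-2\sqrt2$ on its complement. Its mean is thus at least $2\sqrt2(2F-1)$, which exceeds 2.71 for $F\ge0.98$.

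Twirling and hashing[17] distill at least $1-h_2(\varepsilon)-\varepsilon\log_23$ Bell pairs per accepted pair, where $h_2$ is the binary entropy. This exceeds 0.82 at $\varepsilon=0.02$. Each Bell pair gives one secret bit, so (5) yields the lower bound in (6).

For the upper bound, consider a path with $Q>\ln3$. By (3), its map sends every state to a positive definite operator. The operator Sinkhorn theorem[18] states that invertible input and output filters make such a map unital and trace preserving. Further unitaries turn it into a Pauli channel, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ on the Pauli matrices. These operations leave $\mathcal D$ unchanged.

Applying (16) to Pauli eigenstates gives $|\lambda_i|\le t(\Lambda)\le1/3$. All four Bell weights of the Choi state are then at most $1/2$, so this state is separable[19]. Undoing the filters preserves separability. Hence the path is entanglement breaking.

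Now purify any input with a reference qubit. Lost photons and paths with $Q>\ln3$ contribute separable states. The output is therefore separable except for a component of probability at most $W(\ln3)$.

Squashed entanglement is convex, vanishes on separable states, and is at most one bit when one party holds a qubit[20]. Its maximum over channel inputs bounds the two-way secret-key and entanglement capacities[21]. Hence $R(L)\le W(\ln3)$. By (19), this completes the proof of Theorem 2, with $C_3=2A^\gamma(\ln3)^{1-\gamma}$. ∎

**Failure of a fixed spatial filter.** Describe forward directions by their slopes $\xi=n_\perp/n_z$, for which $dn=n_z^3\,d^2\xi$. Keep only paths with all $|\xi_j|\le\xi_0$.

For small $\xi_0$, these paths lie within the field of view and satisfy $n_z^3\ge1/2$ and $\beta\ge2\beta_1$. Their length is at most $L(1+\xi_0^2)$. By (1) and (2), each scattering has

$$\mathrm{tr}\,\mathcal K(\rho)\ge\beta-\beta_1\ge\tfrac12B_-(2\xi_0)^{-2\gamma}.$$

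After substituting these lower bounds, the slopes are independent and uniform in a disc. For $N\ge1$ and given scattering depths, the arrival point is a positive linear combination of the slopes. Its density is rotation invariant and log-concave, and hence radially non-increasing. It is supported within radius $L\xi_0$. For an aperture of radius $r$ it follows that

$$\eta\ge\min\Big\{1,\frac{r^2}{L^2\xi_0^2}\Big\}\exp\!\Big[-cL+L\Big(\frac{\pi}{4^{1+\gamma}}B_-\xi_0^{2-2\gamma}-c\,\xi_0^2\Big)\Big].$$

The inner bracket is positive for sufficiently small $\xi_0$. Comparing with (19), $W(q)/\eta\to0$ as $L\to\infty$ for every fixed $q$. By (18),

$$F\le\tfrac12(1+e^{-q})+W(q)/\eta .$$

Letting $L\to\infty$ and then $q\to\infty$ proves Theorem 3. ∎
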